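# EXOTIC MINIMAL SETS OF INTERMEDIATE COMPLEXITY IN DIMENSION THREE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Boroński, Clark and Oprocha realized a hereditarily indecomposable continuum as a weakly mixing minimal set, with positive entropy, of a volume preserving diffeomorphism of a 4-manifold. We lower the dimension to 3, which is the least possible. Our examples are $C^\infty$ and volume preserving, exist on every manifold of dimension at least 3, and have any prescribed finite positive entropy. We also show that every minimal homeomorphism of a hereditarily indecomposable continuum is weakly mixing.

## 1. INTRODUCTION

This paper concerns connected minimal sets of smooth systems that are complicated both topologically and dynamically. A *continuum* is a compact connected metric space with more than one point. It is *hereditarily indecomposable* if, of any two intersecting subcontinua, one contains the other. The best known examples are the pseudo-circle and the pseudo-arc, which is the only arc-like one [3]. Following [5], we say that a map has *intermediate complexity* if its topological entropy is positive and finite.

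Handel [9] used the Anosov–Katok method [1] to make the pseudo-circle a minimal set of an area preserving $C^\infty$ diffeomorphism. The entropy on that set is zero. Intermediate complexity is harder to obtain: for instance, Mouron [12] proved that shifts on inverse limits of an interval map cannot produce it on the pseudo-arc. The first examples are due to Boroński, Clark and Oprocha [5]. Their pseudo-suspensions are hereditarily indecomposable, weakly mixing minimal sets of intermediate complexity for a volume preserving diffeomorphism of a torus bundle over the annulus. Two of the four dimensions carry Handel's example and the other two carry the entropy. Boroński, Činč and Oprocha [4] later obtained every value of entropy on the pseudo-arc, but their construction is topological, and their maps necessarily have fixed points. These results leave the following question.

**QUESTION 1.1.** *What is the least dimension in which a smooth diffeomorphism can have a hereditarily indecomposable minimal continuum of intermediate complexity?*

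The answer is three, with or without preservation of volume. Our main result is the following (see Section 8 for the proof).

**THEOREM 1.2.** *Let $M$ be a manifold of dimension at least $3$ with a smooth volume form, and let $r\in(0,\infty)$. There are a volume preserving $C^\infty$ diffeomorphism $F$ of $M$, supported in a ball, and a hereditarily indecomposable continuum $X\subset M$ such that:*

(1) *$X$ is a minimal set of $F$ and $h_{top}(F|X)=r$;*

(2) *$F|X$ is weakly mixing;*

(3) *every proper subcontinuum of $X$ is a pseudo-arc.*

The lower bound on the dimension is a short consequence of the work of Katok [10] and of de Carvalho and Paternain [7]. We derive it in Section 9.

**THEOREM 1.3.** *An invariant continuum on which a $C^{1+\alpha}$ diffeomorphism of a closed surface has positive entropy contains a periodic point and an arc.*

In dimension three there is no room to keep crookedness and entropy in separate factors, so we keep them in separate places. We approximate $F$ by maps having a solid torus of periodic points, called the core, and a horseshoe. Trees in the unstable planes of the horseshoe join it to the core. A small perturbation near the core creates a new core, which can be made dense or crooked, and a new horseshoe, which visits it regularly and has almost the same entropy. Theorem 1.2 follows by repeating this step.

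The crooked cores come from Handel's idea. The perturbations use a volume preserving variant, proved in Section 3, of the plugins of Berger, Gourmelon and Helfter [2], which continue Turaev's work [15] on maps close to the identity.

## 2. PRELIMINARIES

We write $\mathbb T=\mathbb R/\mathbb Z$. Maps between manifolds are $C^\infty$ unless stated otherwise, and converge in the $C^\infty$ topology. A *conservative isotopy* is a compactly supported isotopy of volume preserving diffeomorphisms starting at the identity. For basic continuum theory we refer to [13].

2.1. **Volume.** We use Moser's method [11] in the following form.

**LEMMA 2.1.** *Let $V$ be a manifold with a volume form and $K\subset V$ a closed set with connected complement.*

(1) *A divergence free vector field defined near $K$ and vanishing off a compact subset of $V$ agrees near $K$ with a compactly supported divergence free field on $V$.*

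(2) *If the end point of a compactly supported isotopy preserves volume near $K$, then it agrees near $K$ with the end point of a conservative isotopy.*

*Proof.* In (1), first cut off the field. In both cases the defect is a top degree form with compact support in $V\setminus K$ and integral zero, so it has a compactly supported primitive there. This gives (1), and Moser's method gives the correction in (2). Applied with a parameter, it also makes the isotopy conservative. □

The primitive can be chosen linearly and continuously, so small defects need small corrections. In most applications $K$ is a 2-complex homotopy equivalent to a graph, and such a complex does not separate a 3-manifold.

2.2. **Crookedness.** An *$\varepsilon$-map* is a continuous map with fibers of diameter less than $\varepsilon$. A compact set $X\subset M$ is *$\varepsilon$-crooked* if:

- of any two intersecting subcontinua, one lies in the open $\varepsilon$-neighborhood of the other;
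- every subcontinuum is $\varepsilon$-dense in $X$ or has an $\varepsilon$-map to $\mathbb R$.

Taking Hausdorff limits, one sees that every compact set in a small neighborhood of an $\varepsilon$-crooked set is $2\varepsilon$-crooked. A continuum that is $\varepsilon$-crooked for all $\varepsilon$ is hereditarily indecomposable. Its proper subcontinua are arc-like, hence pseudo-arcs.

We also use the classical crooked functions (see [3, 13]). For every $\varepsilon>0$ there is a smooth $\kappa\colon[0,1]\to[0,1]$ fixing $0$ and $1$ such that, of any two intersecting intervals, the image of one lies within $\varepsilon$ of the image of the other. This property survives precomposition with any continuous map of an interval.

2.3. **Entropy.** By Yomdin [16] and Newhouse [14] (see also [6]), $h_\mu(f)$ is upper semicontinuous in the pair $(f,\mu)$ for $C^\infty$ diffeomorphisms of a compact manifold. The variational principle then gives the following.

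**THEOREM 2.2.** *Let $f_n\to f$ be diffeomorphisms supported in a fixed ball, and let compact $f_n$-invariant sets $X_n$ converge to $X$. Then $\limsup h_{top}(f_n|X_n)\le h_{top}(f|X)$.*

## 3. PLUGS

Let $W$ be a connected open subset of $\mathbb R^2$ or $\mathbb R\times\mathbb T$, whose points we call *lanes*. The orbit space of the translation $D_\delta(z,s)=(z,s+\delta)$ of $W\times\mathbb R$ is $W\times\mathbb T$, with *phase* $\tau=s/\delta$.

**LEMMA 3.1.** *Let $\Delta\subset W$ be a closed disc and $(T_u)_{0\le u\le1}$ a conservative isotopy of $(W\setminus\Delta)\times\mathbb T$. Put $\lambda=|\log\delta|^{-3}$. For small $\delta$ there are volume preserving diffeomorphisms $\Psi_\delta$ of $W\times\mathbb R$ such that:*

(1) *$\Psi_\delta$ is the identity for $s\le0$ and off a fixed compact set of lanes. For $s\ge\lambda$ it is the lift of $T_1$, composed with a shear in $\tau$ supported over $\Delta$.*

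(2) *$\Psi_\delta D_\delta\Psi_\delta^{-1}\to\mathrm{id}$ as $\delta\to0$.*

(3) *For $0\le s\le\lambda$, the point $\Psi_\delta(z,s)$ is uniformly within $o(1)$ of $(z',s)$, where $z'$ is the lane of $T_{s/\lambda}(z,s/\delta)$.*

Replacing $D_\delta$ by the map in (2) is called *inserting a plug* for $T_1$. It applies $T_1$ to the orbits passing through. We always put $\Delta$ among unused lanes, and do not mention it again.

*Proof.* By a diagonal argument, it suffices to fix $k\in\mathbb N$ and $\eta>0$ and to obtain (2) in $C^k$ and (3) up to an error $\eta$. Cover a neighborhood of the lanes in the support of the isotopy by finitely many discs, much smaller than $\eta$ and away from $\Delta$. We first realize three kinds of *basic maps*. Below, $\kappa(s)$ increases from $0$ to $1$ on the interval allotted to the map.

(a) For the time one map of a divergence free field $Y$ on $W$, take $\Psi(z,s)=(\exp(\kappa(s)Y)z,s)$.

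(b) For a shear $\tau\mapsto\tau+b(z)$, modify $b$ on $\Delta$ so that $b=\operatorname{div}Y$ with $Y$ compactly supported. Take for $\Psi$ the time $\delta$ map of the divergence free field $\kappa b\,\partial_s-\kappa'Y$.

(c) Consider the commutator of a shear supported over one of the discs with a translation $(z,\tau)\mapsto(z+\alpha(\tau)e_i,\tau)$. Here $e_i$ is a coordinate vector and $\alpha$ is $C^0$-small with mean zero. It is enough to realize an invertible map that equals this translation near the disc, together with its inverse.

Enclose the disc in an annulus of diameter less than $\eta/2$, with area coordinates $(I,\varphi)$, $\varphi\in\mathbb T$, such that $\partial_I=e_i$ near the disc. For a large integer $n$, cut off a Hamiltonian in $I$ to get a divergence free field $Y$ on the annulus that commutes with the rotation by $1/n$ and equals $\alpha(n\varphi)\partial_I$ near the disc. Let $\Theta_\infty$ add $s/(n\delta)$ to $\varphi$. Let $\Theta$ add $\chi(I,s)s/(n\delta)$ to $\varphi$, where $\chi$ is a cutoff equal to $1$ near the relevant values of $I$ and the support of $\kappa'$. Put
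$$\Psi=\Theta\circ\Theta_\infty^{-1}\circ\exp(\kappa(s)Y)\circ\Theta_\infty .$$
Where $\chi=1$, the map $\Psi D_\delta\Psi^{-1}$ is composed of $D_\delta$, the rotation by $1/n$ and $\exp((\kappa(s+\delta)-\kappa(s))Y)$. Elsewhere it is $\Theta D_\delta\Theta^{-1}$. Near the disc, the induced map adds $\alpha(n\varphi+\tau)$ to $I$. Conjugating by a shear equal there to $\tau\mapsto\tau-n\varphi$ gives the translation. Using $-Y$ gives the inverse.

Now take a product of at most $N$ basic maps whose data have $C^{k+3}$ norms at most $N$, and place them in consecutive separated subintervals of $(0,\lambda)$. By the formulas above, the $C^k$ distance in (2) is at most
$$C(N/\lambda)^C(n^{-1}+\delta n^C)$$
for a constant $C$. With $n\approx\delta^{-1/(2C)}$ this tends to zero provided $N\le\delta^{-\gamma}$, for some $\gamma>0$. The total displacement in $s$ then tends to zero too.

Next we approximate $T_1$. The estimates below hold in every $C^p$ norm. We claim that a volume preserving map $\mathrm{id}+O(\varepsilon^m)$, $m\ge2$, agrees up to $O(\varepsilon^{m+1})$ with a product of $O(1/\varepsilon)$ basic maps whose partial products are $\mathrm{id}+O(\varepsilon^m)$.

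Indeed, up to $O(\varepsilon^{2m})$ the map is $\mathrm{id}+\varepsilon^mY$ with $Y$ divergence free. The $\tau$-average $\bar Y$ is dealt with by (a) and (b). Using Fourier series and a partition of unity, write the $W$-component of $Y-\bar Y$ as $-\sum_l\alpha_l'(\tau)b_l(z)e_{i_l}$. Here the $\alpha_l$ are sines and cosines, and the $b_l$ decrease rapidly and are supported in our discs. Then
$$Y-\bar Y=\sum_l[\alpha_le_{i_l},\,b_l\partial_\tau],$$
because the difference is parallel to $\partial_\tau$, divergence free and of average zero. Keep the frequencies below $1/\varepsilon$, and take the commutators of the translations by $\varepsilon\alpha_le_{i_l}$ with the shears by $\varepsilon^{m-1}b_l$. The errors sum to $O(\varepsilon^{m+1})$, which proves the claim.

Cut the isotopy into about $\varepsilon^{-2}$ equal pieces and apply the claim $p$ times to each. We obtain $T_1$ up to $O(\varepsilon^p)$ with $N=O(\varepsilon^{-k-4})$, and the partial products follow the isotopy. Choose $\varepsilon=\delta^{\gamma/(k+5)}$. Since $p$ is arbitrary, the remaining error is smaller than any prescribed power of $\delta$. Realize it by cutting off its lift over one period in $\tau$, and restore volume by a shear over $\Delta$ and Moser's method. Rescaling from $\tau$ to $s$ costs only a fixed power of $\delta$. Allotting equal subintervals to the pieces gives (3). □

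## 4. GATES AND MODELS

A volume preserving map has no sinks. A thin set can nevertheless converge to a region of fixed points, if its neighborhood is expanded as it slows down. Gates do this.

4.1. **Gates.** We use coordinates $(x,s,a)\in\mathbb R^2\times\mathbb T$. Orbits move down in $s$, the lanes are $(x,a)$, and $N=\mathbb R\times\mathbb T^2$ has coordinates $(x,a,\tau)$. Fix $g\colon\mathbb T\to\mathbb R$ with $g'\le1$ and $g(a)=a$ for $|a|\le1/4$. The field
$$Z_0=x(1-g'(a))\partial_x+g(a)\partial_a$$
has divergence $1$. For a field $Z$ of divergence $1$, we write $Z^u$ for its flow at time $u\log2$. For any function $v(x,s)$, the field
$$Y_v=(\partial_sv)Z_0-(v+Z_0v)\partial_s$$
is divergence free. Where $v=v(s)>0$, its flow acts on lanes by $Z_0^1$ each time $v$ is halved.

Fix a smooth even function $v_*$, nonincreasing in $|s|$, equal to $1$ for $|s|\le1/2$ and vanishing exactly for $|s|\ge1$. We require $v_*=2^{-j}$ on intervals $\pm I_j$, the *plateaus*, of length at least $\mathrm{const}/(j+1)^2$, with $I_0=[1/4,1/2]$.

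The parameters of a gate are $d^+>d^->0$, $e>0$ and a large $\ell$. Choose $b\colon\mathbb R\to[0,\ell]$ and $\beta\colon\mathbb R\to[0,1]$, equal to $\ell$ and $1$ for $x\le e$ and vanishing exactly for $x\ge2e$. Just to the left of $2e$ let them be $\exp(-1/(2e-x))$ and $\exp(-1/(2e-x)^2)$. Let $v$ be smooth, constant off a compact set, and equal to $\beta(x)v_*(s/b(x))$ near
$$\Omega_0=\big([-d^+,3e]\times[-\ell-1,0]\big)\cup\big([-d^-,3e]\times[0,\ell+1]\big).$$
Put
$$E=\Omega_0\cap\{|s|\ge b(x)\},\qquad\Omega=\Omega_0\setminus\{x<0,\ |s|<\ell/8\}.$$
The function $v$ vanishes on the disc $E$. This disc consists of a *floor* and a shorter *roof*, separated by the *gap* $|s|<b(x)$, which closes at $x=2e$.

Let $N^\pm=\{-d^\pm<x<0\}\subset N$. A *dilation* of $N^\pm$ is a field of divergence $1$ on $N$ that equals $Z_0$ off a compact subset of $N^\pm$. Take eventually constant sequences $(Z^\pm_j)_{j\ge0}$ of dilations. In the time one map of $Y_v$, insert on the $j$-th lower plateau a plug for the isotopy $Z_0^{-u}(Z_j^+)^u$. Do the same for the inverse map on the upper plateaus, using $Z_j^-$. In the variable $s/\ell$, Lemma 3.1 supplies all these plugs once $\ell$ is large. They tend to the identity as $j\to\infty$. The result is therefore a volume preserving diffeomorphism $G$, equal to the identity on $E\times\mathbb T$. We call it a *gate*.

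An orbit entering the $j$-th lower plateau has *incoming coordinates of level $j$*, namely $(x,a,\tau)\in N$ with $\tau=-\int_0^sds/v$. Passing to level $j+1$ applies $(Z_j^+)^1$, as long as the coordinates stay in $N^+$. Backward orbits on the upper plateaus have *outgoing coordinates*, which change by $(Z_j^-)^1$.

4.2. **Charts.** Until Section 8, $\dim M=3$ and $f$ is a volume preserving diffeomorphism of $M$. Let $S(x,s,a)=(x,s,a+1)$, and let $\tilde G$ be the lift of $G$ that fixes $E\times\mathbb R$. A *chart* for $G$ is an immersion $\Phi\colon O\times\mathbb R\to M$ with constant Jacobian, where $O$ is a neighborhood of $\Omega$, such that near $\Omega\times\mathbb R$
$$\Phi\circ S=f^k\circ\Phi,\qquad\Phi\circ\tilde G=f^q\circ\Phi\tag{4.1}$$
for coprime integers $k\ge0$, $q\ge1$. We require that $\Phi$ induce an embedding of $E\times\mathbb R/q\mathbb Z$, and that no other point be mapped to its image $\hat E$. The invariant solid torus $\hat E$ is the *core*. The invariant set
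$$\Pi=\Phi(\{0\le x\le2e,\ |s|\le b(x),\ a\in\mathbb Z\})$$
is the *petal*.

**LEMMA 4.1.** *Given a neighborhood of $\hat E$, there is a disc neighborhood $O_1$ of $E$ with the following property. Let $G_j\to G$ preserve volume and equal $G$ off $O_1\times\mathbb T$. Then there are volume preserving $f_j\to f$, equal to $f$ off the given neighborhood, and $\Phi_j\to\Phi$ satisfying (4.1) with $f_j$ and $G_j$. On any prescribed compact set disjoint from $E\times\mathbb R$ we can have $\Phi_j=\Phi$.*

*Proof.* Write $G_j=\psi_jG$. Compose $\psi_j$ with a small shear in $a$, supported over $O_1\setminus\Omega$, so that it moves no net volume across $a=0$. Cutting off and correcting volume on each side of that disc, we factor it into two small volume preserving maps, one trivial near $a=0$ and the other near $a=1/2$. We treat the factors in turn.

Suppose $\psi$ is trivial near $a=0$. Transport it to $M$ by $\Phi|O\times[0,1]$ and compose with $f$. Keep $\Phi$ on $O\times[0,1]$ and extend it by the first identity in (4.1). If $O_1$ is small, orbits starting in $\Phi(O\times[0,1])$ miss the support at times $1,\dots,q-1$. Those starting near the ends of this cylinder miss it at all times up to $k+q$. Hence the extension is smooth and both identities hold. □

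Near $E\times\mathbb R$, the map $\Phi_j$ identifies only points related by powers of $S^q\tilde G_j^{-k}$.

4.3. **Models.** A *marked tree* is a finite planar tree with smooth edges, together with a field $\zeta$ of divergence $1$ defined near it, of the following form.

- At each interior vertex there are coordinates of constant Jacobian in which the edges are straight and $\zeta(z)=z/2$.
- Each edge is $\{u'=0\}$ in coordinates $(u,u')$ of constant Jacobian, in which $\zeta=\mu(u)\partial_u+(1-\mu'(u))u'\partial_{u'}$ with $\mu'\le1/2$.
- The function $\mu$ vanishes except on short segments at the interior vertices, where $\zeta$ points away from the vertex.

These segments form the *moving part*. Taking $(u,u')$ linear near the vertices, we can mark a tree with an arbitrarily small moving part. The backward flow of $\zeta$ attracts a neighborhood to the tree.

**DEFINITION 4.2.** A *model* is a map $f$ with a chart for a gate, whose dilations equal $Z^\pm$ from some level $j_0$ on, and with the following data. We write $z=(u_1,u_2)$.

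(M1) A rectangle $\Sigma=[0,l_1]\times[-l_2,l_2]$, a segment $\nu$ of the negative $u_1$-axis ending at the origin $o$, and an embedding $\chi(z,y)$, with constant Jacobian, of a neighborhood of $(\Sigma\times[0,1])\cup(\nu\times\{0\})$ into $M\setminus\hat E$.

(M2) Disjoint rectangles $Q_1,\dots,Q_n\subset\operatorname{Int}\Sigma$, $n\ge2$, and $t\ge1$, such that $f^t\chi(z,y)=\chi(A_iz,B_iy)$ near $Q_i\times[0,1]$. Here $A_i\colon Q_i\to\Sigma$ is an affine bijection with positive diagonal linear part. The $B_i$ are increasing affine maps of $[0,1]$ onto disjoint intervals in $(0,1)$.

(M3) A marked tree $\mathcal T\subset\operatorname{Int}\Sigma\cup\{o\}$ whose end points are $o$, the points $A_i^{-1}o$ and one *spare end*. It meets $Q_i$ only in $A_i^{-1}o$. Near its end points it runs to the right when oriented away from $o$, and $(u,u')=z+\mathrm{const}$. We extend $\zeta$ along $\nu$ by $u_2\partial_{u_2}$ and regard it as a horizontal field in $(z,y)$.

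(M4) Near $(\mathcal T\times[0,1])\cup(\nu\times\{0\})$, the forward orbit of $\chi(z,y)$ enters the gate through $\Phi$, at a locally constant time, and has incoming coordinates $p^+(z,y)$ of level $j_0$. The map $p^+$ pulls $Z^+$ back to $\zeta$. On the set above it is injective, except that it identifies $(A_i^{-1}o,y)$ with $(o,B_iy)$. The $n$ loops so formed in its image $K^+$ are homologous in $N$.

(M5) Similarly, near $(\Sigma\cup\nu)\times\{0\}$ the backward orbit has outgoing coordinates $p^-(z,y)$ of level $j_0$. The map $p^-$ is an embedding into $\{|a|<1/4\}$. It pulls $Z^-$ back to
$$\lambda(u_1)u_2\partial_{u_2}+(1-\lambda(u_1))y\partial_y,\tag{4.2}$$
where $0\le\lambda\le1$ and $\lambda=0$ near $\Sigma$. Put $K^-=p^-((\Sigma\cup\nu)\times\{0\})$.

(M6) An initial segment of $\nu\times\{0\}$ is mapped by $\chi$ into the petal. Near it $p^+=p^-$, and its image is $\{0\le x\le e/2,\ a=0,\ \tau=\mathrm{const}\}$. The rest of $K^\pm$ lies in $N^\pm$.

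For a word $w$ in $1,\dots,n$, let $A_w$ and $B_w$ be the compositions along $w$. Put $\mathcal T_m=\bigcup_{|w|\le m}A_w^{-1}\mathcal T$. Let $\mathcal D$ be the closure of $\bigcup_m\mathcal T_m$, and let $C$ be the closure of $\{B_w0\}$, a totally disconnected set. Define
$$X(f)=\hat E\cup\Pi\cup\bigcup_{i\in\mathbb Z}f^i\chi\big((\nu\times\{0\})\cup(\mathcal D\times C)\big).$$

**LEMMA 4.3.** *The set $X(f)$ is an invariant continuum of entropy $(\log n)/t$. Each $\omega$-limit set in it lies in $\hat E$ or in the orbit of the horseshoe defined by (M2).*

*Proof.* The sets $K^\pm$ are invariant under the flows of $Z^\pm$. Hence the forward iterates of the set in (M4), and the backward iterates of the set in (M5), converge uniformly to $\hat E$. The remaining points of $\chi(\mathcal D\times C)$ return to it under $f^t$ and $f^{-t}$, respectively. This gives compactness, the limit sets and the entropy. The iterates of the connected set $\chi((\nu\cup\mathcal D)\times\{0\})$ meet the connected set $\hat E\cup\Pi$, and together with it they are dense in $X(f)$. □

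We call $(\log n)/t$ the entropy of the model. Models with some property *approximate* $f$ if, for each neighborhood $U$ of $X(f)$, there are such models $f'$ arbitrarily close to $f$, equal to $f$ off $U$, with $X(f')\subset U$.

**LEMMA 4.4.** *Let $(\mathcal T^*,\zeta^*)$ be a marked tree in a small neighborhood of $\mathcal T$ that agrees with $(\mathcal T,\zeta)$ near the end points. As $i\to\infty$, the model $f$ is approximated by models with the same data (M1), (M2), whose marked tree is the image of $(\mathcal T^*,\zeta^*)$ under $\zeta^{-i}$. In particular, the moving part can be made arbitrarily small.*

*Proof.* By Lemma 2.1 there is a dilation $Z^*$ equal to $p^+_*\zeta^*$ near the complex defined by $\mathcal T^*$ and $\nu$. Use it in place of $Z^+$ from level $j_0+i$ on. The new gates tend to $G$, so Lemma 4.1 applies. At that level the incoming coordinates are $(Z^+)^ip^+=p^+\zeta^i$, which gives (M4). The other conditions persist. The new tree tends to $\mathcal T$, so its orbits follow $X(f)$ until they reach a late plateau, after which they stay near $\hat E$. For the last statement take $\mathcal T^*=\mathcal T$. □

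**LEMMA 4.5.** *Every ball in $M$ supports models of arbitrarily large entropy that are end points of conservative isotopies.*

*Proof.* Work in $\mathbb R^2\times\mathbb T$ with $e=1$, $d^-=10$ and $d^+=20$. Let $R_0$ subtract $1$ from $s$. Take $\Sigma=[0,1]\times[-1,1]$, $\nu=[-2,0]\times\{0\}$ and
$$\chi(u_1,u_2,y)=(-(u_1+1)/2,\ y/10,\ u_2/10).$$
Choose $Q_i$, $A_i$, $B_i$ and $\mathcal T$ with $n$ large and each $(A_i,B_i)$ volume preserving. Let $K=\chi((\mathcal T\times[0,1])\cup(\nu\times\{0\}))$.

Inside $\{-d^-<x<0,\ |a|<1/4,\ -1\le s\le1/10\}$, prolong the $i$-th end of $R_0K$ by a thin band that reaches $\chi(\{o\}\times B_i[0,1])$ from the side $u_1<0$. Let the bands avoid $\chi(\Sigma\times[0,1])$ otherwise, and avoid the translates of the boxes $\chi(Q_i\times[0,1])$ except at their starts. Choose them so that, modulo $R_0$, they are embedded and disjoint, and meet $K$ only at their ends.

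Lemma 2.1 gives a volume preserving $T$ that carries $R_0\chi(z,y)$ to $\chi(A_iz,B_iy)$ near $Q_i\times[0,1]$ and stretches the adjacent end of $R_0K$ along its band. We take $T$ trivial near the rest of $R_0K$, near the forward translates of $TR_0K$, and near $\chi((\Sigma\cup\nu)\times\{0\})$ and its backward translates.

Let $p^+$ and $p^-$ be the projections of $TR_0\chi$ and $\chi$ to $N$. Extend the images of $\zeta$ and of a field (4.2) to dilations, and form the gate $G$, with $v$ compactly supported. Then $TG$ is a model with $t=q=1$ and $k=j_0=0$. It is supported in a solid torus, which embeds in the ball with constant Jacobian. □

## 5. RENORMALIZATION

Fix a model $f$ and a neighborhood $U$ of $X(f)$. We construct nearby models with a new core. The choices are made in the following order:

1. an integer $J\ge20$;
2. a new gate $G'$;
3. a large power of two $c$;
4. a volume preserving diffeomorphism $h$ supported in $\operatorname{Int}E\times\mathbb T$;
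5. a small $\eta>0$;
6. a large level $j$, and then a word length $m$.

Both $J$ and $h$ are arbitrary until Section 6. Put $\delta=2^{-j}$ and $P=1/(c\delta)$. Terms $o(1)$ refer to $j\to\infty$.

5.1. **Opening the gate.** Put $\bar s=s-b(x)$ on the roof and $\bar s=s+b(x)$ on the floor. Let $\chi_0$ be a cutoff supported in $O_1$ and equal to $1$ near $E$. Let $\alpha\ge0$ have integral $1$ and support in $(0,1/(20c))$, and read $\alpha(|\bar s|)$ as $0$ in the gap. Define
$$v_j=v+\chi_0\left(\frac{\delta}{1-\Lambda(x)\alpha(|\bar s|)}-\beta(x)\min\{v_*(s/b(x)),\delta\}\right),\qquad\Lambda(x)=\delta\int_0^{b(x)}\frac{ds}{v_j}.$$
The integral involves only the gap, so the definition is not circular.

We have $\Lambda\to0$ uniformly, and its derivatives grow at most like powers of $j$. To see this, substitute $s=b(x)s'$. Where $\chi_0=1$, we have $\delta/v_j=1/(1+\beta u/\delta)$ with $u=(v_*(s')-\delta)_+$. Its $x$-derivative of order $i\ge1$ is
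$$O\big((2e-x)^{-3i}\min\{1,\beta/\delta\}\big)=O(j^{2i}).$$
In the rest of the gap $v_j$ is bounded below. It follows that $v_j\to v$.

Let $G_j$ be the time one map of $Y_{v_j}$, with the plugs of levels less than $j$ retained. Then $G_j\to G$. On $E\times\mathbb T$, away from the layer $\{x\le2e,\ |\bar s|\le1/(20c)\}$, the map $G_j$ subtracts $\delta$ from $\bar s$. Give its orbits there the coordinates $(x,a,\tau)$ with $\tau=-\bar s/\delta$. The time gained in the layer is exactly the time spent in the gap. This has two consequences.

- For $x\le0$, these coordinates are the outgoing coordinates of level $j$ above the layer, and the incoming ones below it.
- On the *free lanes* $\{x\ge0,\ |a|<1/4\}\cup\{x>2e\}$, orbits pass from the roof to the floor with unchanged coordinates. In the first set this holds because $x$ and $av_j$ are conserved and $v_j\ge\delta$.

5.2. **The return map.** The complex $K^+$ consists of contractible pieces joined by the arc $\nu$ and by bands over the non-moving parts of the edges. An isotopy of $N^+$ shrinks these pieces off the annulus $a=1/2$ and makes the bands narrow and transverse to it. We can then move all crossings onto one circle $x=x_0$, so that near each of them $u'$, $u$, $y$ are affine functions of $x$, $a$, $\tau$ respectively. Adjusting the coordinate $a$, we make the resulting map preserve volume near the preimage of the annulus. By Lemma 2.1 we may take it to be the end point of a conservative isotopy.

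Insert a plug for this map in $1/(8c)<-\bar s<1/(5c)$, and use $p^+$, $K^+$, $Z^+$ for the transformed objects. In some zone $|a-1/2|\le2\eta_0$, the set $K^+$ now lies in $x=x_0$, and $Z^+=(x-x_0)\partial_x$ near it. Put
$$\hat K=K^+\cup\{x=x_0,\ |a-1/2|\le\eta_0\},$$
and extend the germ of $Z^+$ along $\hat K$ by the same formula.

Choose a nondecreasing $\phi$ with $\phi(\sigma+1)=\phi(\sigma)+1$ and $\phi=0$ for $|\sigma|\le1/2-\eta_0$. In the universal cover put
$$\sigma=a,\qquad\rho=\phi(a)-c\bar s,\qquad\theta=P\rho\bmod1.$$
Where $\tilde G_j$ is a translation, it adds $1/P$ to $\rho$. The map $S$ adds $1$ to both $\sigma$ and $\rho$, so the levels of $\rho$ are spiral staircases. On $0\le\rho\le1$ we have $|c\bar s-\sigma|\le2$. Let $W$ be the union of the three sets of lanes
$$(-d^+,3e)\times(-\tfrac c2,\tfrac12-\eta_0),\quad(-d^-,3e)\times(\tfrac12+\eta_0,\tfrac c2),\quad(2e,3e)\times(-\tfrac c2,\tfrac c2)$$
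in the $(x,\sigma)$-plane. The box $W\times\{1/4<\rho<3/4\}$ embeds in the region where $G_j$ is a translation.

We shall insert in this box plugs for three maps $T_1,T_2,T_3$ of $W\times\mathbb T$, independent of $j$. The first two come before the *section* $1/2\le\rho<1/2+1/P$, and the third after it. The resulting map, still denoted $G_j$, tends to $G$, and so does $hG_jh^{-1}$. Let $f_j$ and $\Phi_j$ be given by Lemma 4.1 for $hG_jh^{-1}$.

In the coordinates $(x,\sigma,\theta)$, the return map $S^{-1}\tilde G_j^P$ to the section is
$$R=T_2T_1R_0T_3,\qquad R_0(x,\sigma,\theta)=(x,\sigma-1,\theta),$$
for orbits that miss the gap or cross it in a free lane. A point with $x\le0$ and $|\sigma-1|<1/4$ leaves with outgoing coordinates $(x,\sigma-1,\theta)$. An orbit with incoming coordinates $(x,a,\tau)$ joins the $R_0$-orbit of
$$(x,\ a,\ \tau+P\phi(a)).\tag{5.1}$$
We identify the space $N'$ of $R_0$-orbits with $N$ through $(x,\sigma,\theta)$. The twist (5.1) depends on $j$. However, it is the identity off the zone, maps $K^+$ into $\hat K$, and preserves the germ of $Z^+$. This allows us to choose the new gate before $j$.

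5.3. **The new model.** The new gate uses the coordinates
$$(x',s',a')=(x-2.6e,\ \sigma+J',\ \theta)$$
for a large integer $J'$. Thus the two circles of $N$ exchange roles. We take $e'=d'^-=e/10$, and let the new floor begin between $x=-d^+$ and $\hat K$.

Choose in $W\times\mathbb T$ a smooth arc, the *axis*, with four consecutive parts.

(A1) The segment $s'=a'=0$ from $x'=e'/2$ to $x'=-d'^-/2$.

(A2) An arc in $\{-d'^+<x'<0\}$ that ends by running along a lift of $p^+(I\times\{-y_0\})$. Here $I$ is a short segment of $\mathcal T$ leading to the spare end, and $y_0>0$ is small.

(A3) An arc in the same region that continues to the band $2e<x<2.2e$, climbs in it to $\sigma=1$, and follows $\sigma=1$ to $x=e/2$.

(A4) The lift of $p^-(\nu\times\{0\})$ near $\sigma=1$.

Since $\hat K$ does not separate, we can make (A1)–(A3) project injectively to $N'$, meeting $\hat K$ only in the last point. For $J'$ large, everything before the climb lies in $\sigma<-2J$.

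Choose coordinates $(u_1,u_2,y)$, with the same constant Jacobian as $p^\pm$, in which the axis is $u_2=y=0$. They are to be defined near the axis, the adjacent lift of the rectangle $p^+(I\times[-y_0,1])$, and the adjacent lift of the disc $p^-(\Sigma\times\{0\})$. We prescribe them in three places and join these along the arc.

- Along (A1), $u_1$, $u_2$, $y$ are affine functions of $x'$, $a'$, $s'$ respectively.
- Near the rectangle they differ from the coordinates given by $p^+$ by a positive diagonal affine map. The rectangle is $\{|u_1|\le\eta_1,\ u_2=0,\ 0\le y\le1\}$, and we arrange that it too lies in $\sigma<-2J$.
- Near (A4) and the disc they are the coordinates given by $p^-$, translated in $u_1$.

Shrink the coordinate domain so that its part around (A1)–(A3) and the rectangle projects injectively to $N'$, and meets $\hat K$ only along the spare edge and $\nu$.

The germ of $Z^+$ along $\hat K$ and the germ of $u_2\partial_{u_2}$ along that part agree where they overlap. The latter is the standard field of the new gate along (A1). By Lemma 2.1 they extend to a dilation $Z'^+$. Let $Z'^-$ be a dilation of the form (4.2) along (A1), with $\lambda=1$ near $x'\ge0$ and $\lambda=0$ near the other end.

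Let $G'$ be a gate with these dilations at all levels. Take $\ell'$ so large that our coordinate domain lies well inside $|s'|<\ell'/8$. Extend its function $v'$ to equal $1$ off a compact subset of
$$L=\{-d^+<x<3e\}\cap\big(\{\sigma<-2J\}\cup\{x>2.4e\}\big),$$
keeping $v'=1$ for $x'\le0$, $|s'|\le\ell'/4$. Then $T_1=G'R_0^{-1}$ is the end point of a conservative isotopy supported over $L$: remove the plugs and deform $v'$ linearly to $1$. For $c$ large its support lies over $W$.

Call a map *diagonal* if it has the form
$$(u_1,u_2,y)\mapsto(k_1(u_1),\ k_2(u_1)u_2,\ k_3(u_1)y),\qquad k_1'k_2k_3=1,\quad k_2,k_3>0.$$
Such maps preserve volume, the field $u_2\partial_{u_2}$, and the class of fields (4.2). Lemma 2.1 provides the remaining two maps.

- $T_2$ is supported in a thin neighborhood of (A1) and (A2) that misses the lifts of $\hat K$. Near (A1) it is diagonal, and it is the identity near $x'\ge0$. It stretches (A1) over the part $u_1\le\eta_1$ of the axis, so that the portion with $\lambda=0$ covers $|u_1|\le\eta_1$.
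- $T_3$ is supported in the part $u_1>0$ of the coordinate domain. Put $\Sigma'=[0,\eta]\times[-\eta,\eta]$. Near $\Sigma'\times[0,1]$ the map $T_3$ is diagonal. It takes the right half of this box affinely onto a slab $p^-(\Sigma\times[0,y_1])$. Beyond the rectangle we can take $k_3=O(\eta)$.

**PROPOSITION 5.1.** *For $\eta$ small and $j$ large there is an integer $t_j$ with the following property. For every $m$ and every $n'$ with $2\le n'<n^m$, the map $f_j$ is a model with gate $G'$ and entropy $(\log n')/(t_j+mt)$, and $X(f_j)\subset U$.*

*Proof.* Near the set $\Omega'$ of the new gate we have $R=G'$. Define $\Phi'$ on the section by $\Phi_j\tilde h$, and extend it by $f_j^q$. Then (4.1) holds with the coprime integers
$$k'=q,\qquad q'=Pq-k.$$
Points over $E'$ first return to the section after $q'$ steps, and they return to themselves. Hence $\Phi'$ is a chart.

Let $\chi'$ be given by our coordinates followed by $\Phi'$, and let $\nu'$ be the part $u_1\le0$ of the axis. The map $T_2^{-1}$ carries $(\Sigma'\cup\nu')\times\{0\}$ to a neighborhood of (A1). From there it rises to the new roof without meeting the supports of $T_2$ and $T_3$ again. This gives (M1), (M5) and (M6).

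We now follow forward orbits. The part $u_2=0$ of the left half of the box is stretched along the axis. It then descends into the new gate, crossing the old gap, if at all, in a free lane or along $\nu$.

A point of the right half leaves with outgoing coordinates $p^-(z,y)$, so it passes through $\chi(z,2^{j_0-j}y)$. If $z\in A_w^{-1}\mathcal T$, it follows the old horseshoe $|w|$ times and returns with incoming coordinates in $K^+$. It then descends along a lift of $\hat K$. It misses the support of $T_2$, and meets that of $T_3$ only on the spare edge beyond $u_1=0$.

Let $Q_*$ be the rectangle at the spare edge that corresponds to $\Sigma'$ in the old coordinates. For $|w|=m$, let $Q'_w\subset\Sigma'$ be the rectangle on which $A_wz\in\zeta^{j_0-j}Q_*$. Since $(Z^+)^{j-j_0}p^+=p^+\zeta^{j-j_0}$, the box $Q'_w\times[0,1]$ returns onto $\Sigma'$ times an interval in $(0,1)$. These intervals are disjoint, and every map in the passage is diagonal affine. The return time is $t_j+mt$, with $t_j$ independent of $w$ and $m$. Selecting $n'$ of the words gives (M2).

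Let $\mathcal T'$ consist of the paths that run from the new origin along the left half of $\Sigma'$, and then through the copy of $\mathcal T_m$, to the selected $Q'_w$. One further word supplies the spare end. Mark $\mathcal T'$ by $u_2\partial_{u_2}$ and the pullbacks of $\zeta$. Diagonal maps, the flow of (4.2), the old branches and the twist (5.1) all respect these fields, so $Z'^+$ pulls back to the marking. Copies of $\mathcal T$ reached by different words arrive at disjoint intervals of heights, which gives the injectivity in (M4). In homology, each new loop is a fixed class plus the twisted images of $m$ old loops. This proves (M3) and (M4).

Finally, the orbits just described leave a small neighborhood of $\hat E$ in three ways only. In free lanes they stay $o(1)$-close to $\Pi$, because $av_j$ is conserved. Along $\nu$ they have height $O(\eta)$. In the old box they are $o(1)$-close to $\chi(\mathcal D\times C)$. Thus $X(f_j)\subset U$. □

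If $f$ has entropy greater than $r$, then for large $m$ we can choose $n'$ so that the new entropy lies in any given interval $(r,r+\varepsilon)$.

## 6. MINIMALITY AND CROOKEDNESS

We apply the construction twice. The first application spreads the core over the whole continuum.

**PROPOSITION 6.1.** *Let $f$ be a model of entropy greater than $r$, and let $\varepsilon>0$. Then $f$ is approximated by models of entropy greater than $r$ whose cores come within $\varepsilon$ of every point of $X(f)$.*

*Proof.* Choose a finite $\varepsilon/2$-net in $X(f)$. We may take each of its points in the interior of $\hat E$, in the part $x>0$ of the petal, or on the orbit of a point $\chi(z,0)$ with $z\in\nu\cup\mathcal T_i$ not a vertex, for a fixed $i$. By Lemma 4.4 we may assume that these points $z$ are outside the moving part. Extend $p^+$ and $\zeta$ along $\mathcal T_i$ using (M2).

Put $\Gamma=(\nu\cup\mathcal T_i)\times\{y_*\}$ with $y_*>0$ small. Choose a dilation equal to $Z^-$ near $K^-$ and to $p^-_*\zeta$ near $p^-(\Gamma)$. Use it in place of $Z^-$ from a large level $j_1$ on. As in Lemma 4.4, this gives an approximating model.

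Denote the field (4.2) by $\xi$; it commutes with $\zeta$. For $u$ near $\Gamma$ and $j\ge j_1$, the orbit with outgoing coordinates $p^-(u)$ of level $j$ passes through $\chi(\xi^{j_0-j_1}\zeta^{j_1-j}u)$. Its incoming coordinates of level $j$ are therefore
$$p^+(\zeta^{j_1-j_0}\xi^{j_0-j_1}u),$$
which do not depend on $j$. Let $V$ be the union of a small neighborhood of $p^-(\Gamma)$ and $\{0<x<3e,\ |a|<1/4\}\times\mathbb T$. It is connected and open. On $V$, the passage from roof to floor in the opened gate is a volume preserving embedding $H$ that is independent of $j$.

Now carry out Section 5. The orbits through the points $(2.85e,0,\tau)\in V$ belong to the new core. Choose a conservative isotopy of $V$ whose end point $\psi$ takes finitely many of them to the points $p^-(z,y_*)$ and to the coordinates of the net points on the petal. Insert a plug for $\psi$ above the gap and a plug for $H\psi^{-1}H^{-1}$ below it, both in $1/(16c)<|\bar s|<1/(9c)$ and over the lanes $\{x<0\}\cup\{|a|<1/4\}$. They are disjoint from all the other plugs.

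Since $(H\psi^{-1}H^{-1})H\psi=H$, no return map or return time changes. The diverted orbits stay close to $X(f)$ if $y_*$ is small. Thus Proposition 5.1 still holds. The new core now passes close to all net points outside $\hat E$. Choose $h$ to move finitely many further points of it close to the net points in $\hat E$. □

The second application makes the continuum crooked and all its orbits nearly dense.

**PROPOSITION 6.2.** *Let $f$ be a model of entropy greater than $r$ whose core is $\varepsilon$-dense in $X(f)$. Then $f$ is approximated by models $f'$, with entropy in $(r,r+\varepsilon)$, such that $X(f')$ is $6\varepsilon$-crooked and every forward orbit in $X(f')$ is $6\varepsilon$-dense in it.*

*Proof.* We may assume that $U$ lies within $\varepsilon$ of $X(f)$. Call a set *large* if it comes within $5\varepsilon$ of every point of $U$.

*Step 1: a crooked tube.* Choose a graph $\gamma_0\colon\mathbb T\to\operatorname{Int}E\times\mathbb T$ whose lift has $\varepsilon$-dense image in $\hat E$. Let $\kappa$ be a crooked function and $\pi\colon\mathbb T\to[0,1]$ a smooth surjection. For a large integer $i$ and a small $\varepsilon'$, put
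$$\gamma(u)=\gamma_0\big(u+3q\,\kappa(\pi(iu))\big)+\varepsilon'(\cos2\pi u,\sin2\pi u,0).$$
This curve is embedded, and shrinking the term containing $\kappa$ shows that it is isotopic to a graph. Let $\hat\gamma=\Phi\tilde\gamma(\mathbb R)$.

A subarc of $\hat\gamma$ on which $a$ varies by at least $q$ comes within $4\varepsilon$ of all of $U$. If $a$ varies by less than $q$ on each of two intersecting subarcs, their union has parameter length less than $1/i$. For suitable $\kappa$, $i$ and $\varepsilon'$, one of them then lies within $\varepsilon$ of the other. Taking Hausdorff limits, we find a closed neighborhood $\mathcal C$ of $\hat\gamma$ with the following property.

(∗) Every subcontinuum of $\mathcal C$ that is not large has an $\varepsilon$-map to $\mathbb R$. Of two such subcontinua that intersect, one lies within $2\varepsilon$ of the other.

*Step 2: the choice of $J$ and $h$.* The loops in (M4) have a common degree in $a$. If it is zero, let $C_0$ bound the variation of $a$ along paths in $K^+$ that follow $\nu$ and then any number of successive copies of $\mathcal T$. Otherwise put $C_0=0$. Take $J=8q+4C_0+20$.

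In the $(x,c\bar s)$-plane choose a closed disc $L^*$, independent of $c$, contained in $\{c\bar s\le-1\}\cup\{x>2e\}$ and in $\{-d^+<x<3e\}$. We take it so large that it covers, with a margin, the new gate and all descending orbits of Section 5 below $c\bar s=-2$. Its area in $E$ is $O(1/c)$.

For $c$ large, $L^*\times\mathbb T$ therefore embeds, preserving volume, in a thin tubular neighborhood of $\gamma$, with $(x,\bar s,a)$ mapped close to $\gamma(\omega)$, where
$$\omega=a-c\bar s/2.$$
With the appropriate framing this embedding is isotopic to the inclusion, and Lemma 2.1 extends it to $h$. For a thin enough neighborhood, the solid torus $\mathcal S=\Phi\tilde h(L^*\times\mathbb R)$ lies in $\operatorname{Int}\mathcal C$. Moreover, every path in $\mathcal S$ along which $\omega$ varies by $q$ comes within $4.5\varepsilon$ of all of $U$.

Let $f'=f_j$ be the resulting model, with return time $t'$. Its core, its petal, the orbit of $\nu'$ and the backward orbit of $\mathcal D'\times\{0\}$ lie in $\operatorname{Int}\mathcal S$. Within the plugs this follows from Lemma 3.1(3).

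The iterates of $\chi'(\mathcal T'\times[0,1])$ from time $t'$ on also lie there. Indeed, at time $t'$ the ends of the tree have descended to $\sigma<-2J$. Every other point began its descent earlier, or at most boundedly many steps later, and a step has length $O(1/P)$ in $c\bar s$. Consequently
$$X(f')\subset\mathcal S\cup\bigcup_{0\le i<t'}f'^i\chi'(\mathcal D'\times C').\tag{6.1}$$

*Step 3: leaving the tube.* Let $\beta_w\colon[0,1]\to\mathcal T'$ be the path from the origin to the end labeled $w$. We claim that if a path $f'^i\chi'(\beta_w(\cdot),y)$ with $0\le i<t'$ leaves $\mathcal S$, then $\omega$ varies by at least $2q$ along it before it does so.

Such a path starts in $c\bar s<-J$. Before leaving $\mathcal S$ it has a subpath crossing $-J\le c\bar s\le-2$. Suppose that $\omega$ varies by less than $2q$ on this subpath. Then $a$ varies by less than $2q+J/2$, so the subpath lifts to a fixed compact set, where $\Phi_j=\Phi+o(1)$. We may thus compute in the coordinates of Section 5.

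Up to the end of the plug for $T_3$, the coordinate $\rho$ is constant along the whole path up to $o(1)$. Afterwards the path has two parts. On the part that was stretched along the axis before (A4), $\rho$ is again constant up to $o(1)$ outside the new gate. The other part has passed through the old gate and follows a path in $K^+$, up to $o(1)$. On one of these parts of our subpath, $c\bar s$ varies by at least $(J-2)/2$.

If $\rho$ is almost constant on that part, then $a-c\bar s$ varies by at most $2$. Hence $\omega$ varies by at least $(J-2)/4-2>2q$. If the part follows $K^+$ and the degree is zero, then $\omega$ varies by at least $(J-2)/4-C_0-1>2q$. If the degree is not zero, note that $c\bar s$ changes by $O(1/P)$ along each loop. The number of loops traversed therefore tends to infinity with $j$, and so does the variation of $a$. Each case is a contradiction, and the claim follows.

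*Step 4: the ends are small.* Fix $\varepsilon_1<\varepsilon/4$, smaller than half the distance from $\mathcal S$ to $M\setminus\mathcal C$. We can ensure that
$$\operatorname{diam}f'^i\chi'(Q'_w\times\{y\})<\varepsilon_1\qquad(0\le i\le t').\tag{6.2}$$
In the old horseshoe these sets are horizontal rectangles no larger than $Q_*$. At each level from $j_0$ to $j$ of the old gate, their coordinates lie in a single horizontal slice over $Q_*$, and afterwards they descend unchanged. The gate uses only finitely many isotopies, so Lemma 3.1(3) controls the diameters inside the plugs, uniformly in the level. Since $h$ is already fixed, a small $\eta$ and a large $j$ give (6.2) from the entry into the old box onwards. For the earlier times it suffices to take $m$ large, as $\operatorname{diam}Q'_w\to0$. Choose $n'$ to obtain the required entropy.

*Step 5: a crooked tree.* Separate the paths $\beta_w$ into disjoint parallel arcs issuing from one vertex close to the origin. Take a crooked function $\kappa'$. In a thin strip along each arc, draw the graph of $\kappa'$, with the values of $\kappa'$ measured along the strip. This gives a star whose arms are uniformly close to the paths $\beta_w\circ\kappa'$.

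Apply Lemma 4.4, first to make the moving part very small and then to this star. The backward flow of the marking now moves nearby points very little. We obtain a model, again denoted $f'$, whose arms $\alpha_w$ are as close to $\beta_w\circ\kappa'$ as we wish. Properties (6.1) and (6.2) persist.

Let $X_w$ be the part of $\chi'(\mathcal D'\times C')$ over $\alpha_w$ and, unless $w$ is the spare word, over $Q'_w$. By the description of orbits in Proposition 5.1, the boundary of $X_w$ in $X(f')$ lies over the vertex of the star. Let $u\colon X_w\to[0,1]$ be the parameter of $\alpha_w$, extended by $1$ over $Q'_w$. For $0\le i<t'$, the $i$-th iterate of a point of $X_w$ at height $y$ lies within $2\varepsilon_1$ of the point with parameter $\kappa'(u)$ on the corresponding path of Step 3.

Let $A$ and $B$ be intersecting subcontinua of $X(f')$, neither of them large. If both lie in $\mathcal C$, then (∗) applies. Otherwise, say, $A$ has a point $p\notin\mathcal C$. By (6.1), $p\in f'^i(X_w)$ for some $w$ and $0\le i<t'$. By Step 3 there are parameters $0\le\xi_0<\xi_1<\xi_2$, with $\xi_2$ at most the value of $\kappa'(u)$ at $p$, such that $\omega$ varies by $q$ on each of $[\xi_0,\xi_1]$ and $[\xi_1,\xi_2]$.

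The component of $p$ in $A\cap f'^i(X_w)$ has constant height, since $C'$ is totally disconnected. It cannot reach $\kappa'(u)=\xi_1$, for then it would be large. Hence it misses the boundary of $f'^i(X_w)$, and by boundary bumping it equals $A$. The same argument with $[\xi_0,\xi_1]$ places $B$ in $f'^i(X_w)$, at the same height.

Now $u$ maps $A$ and $B$ onto intersecting intervals. The paths of Step 3 form an equicontinuous family that was fixed before $\kappa'$. So for $\kappa'$ sufficiently crooked, one of $A$, $B$ lies within $2\varepsilon$ of the other. By (6.2), $u$ is an $\varepsilon$-map on each of them. Since a large subcontinuum comes within $5\varepsilon$ of every point of $X(f')$, this set is $6\varepsilon$-crooked.

*Step 6: orbits.* Along an orbit in the new core, $\omega$ increases by $1$ at each return to the section. An orbit in the new horseshoe descends through $-J\le c\bar s\le-2$ in an almost constant lane, so $\omega$ varies by more than $q$. In both cases $f'^q$ moves by steps of size $o(1)$, so the orbit is large. By Lemma 4.3, every forward orbit accumulates on one of these. □

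## 7. WEAK MIXING

No further construction is needed for weak mixing. Recall that a minimal homeomorphism $f$ of a compact space $X$ is weakly mixing if every continuous $\varphi\colon X\to\mathbb T$ with $\varphi\circ f=\varphi+\mathrm{const}$ is constant [8].

**THEOREM 7.1.** *Every minimal homeomorphism of a hereditarily indecomposable continuum is weakly mixing.*

*Proof.* Suppose $\varphi\circ f=\varphi+\alpha$ with $\varphi$ nonconstant. By minimality $\alpha\ne0$, so the rotation invariant continuum $\varphi(X)$ is the whole circle. Consider the subcontinua $K$ for which $\varphi(K)$ is an arc of length $1/4$. They form a compact invariant family, which is nonempty because it meets every order arc from a point to $X$.

Let $X_-$ be the set of points $p$ that belong to some such $K$ with $\varphi(p)$ the left end point of $\varphi(K)$. Define $X_+$ using right end points. Both sets are closed, nonempty and invariant, so both equal $X$. Thus any point $p$ lies in subcontinua with images $[\varphi(p),\varphi(p)+1/4]$ and $[\varphi(p)-1/4,\varphi(p)]$. Neither contains the other, which is a contradiction. □

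## 8. PASSING TO THE LIMIT – PROOF OF THEOREM 1.2

First let $\dim M=3$. Start with a model of entropy greater than $r$ from Lemma 4.5. Applying Propositions 6.1 and 6.2 in turn, we obtain models $f_n$ of entropy greater than $r$, supported in the same ball. By Subsection 2.2, Theorem 2.2 and compactness, we can choose at the same time decreasing compact neighborhoods $U_n$ of $X(f_n)$ and decreasing closed $C^\infty$ neighborhoods $\mathcal U_n$ of $f_n$, with diameters tending to zero, such that the following holds. For each $f\in\mathcal U_n$ and each compact $f$-invariant $X\subset U_n$:

- $X$ is $1/n$-crooked;
- every forward orbit in $X$ is $1/n$-dense in $X$;
- $h_{top}(f|X)<r+1/n$.

The maps $f_n$ converge to a volume preserving diffeomorphism $F$. Let $X$ be the Hausdorff limit of a subsequence of the $X(f_n)$. It is compact, connected and $F$-invariant, and it lies in every $U_n$. Hence it is minimal, with entropy at most $r$. By Theorem 2.2 its entropy is at least $r$, so in particular it is not a point. By Subsection 2.2 it is hereditarily indecomposable and its proper subcontinua are pseudo-arcs. Theorem 7.1 gives weak mixing.

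Now let $d=\dim M>3$. We can keep the three-dimensional example close to the first model, so it is the end point of a conservative isotopy $(F_u)$ of a ball $B^3$. Embed $B^3\times B^{d-3}$ in a ball of $M$ with constant Jacobian. Take $(z,y)\mapsto(F_{\kappa(y)}(z),y)$, where $\kappa$ is a bump function with $\kappa(0)=1$, and extend by the identity. The set $X\times\{0\}$ has the required properties. □

## 9. SURFACES – PROOF OF THEOREM 1.3

Let $X$ be an invariant continuum of positive entropy for $f$, and let $\mu$ be an ergodic measure of positive entropy on $X$. De Carvalho and Paternain [7, Section 4] deduce the following from Katok's closing lemma [10]. There is a set of positive $\mu$-measure whose points are enclosed by arbitrarily small rectangles with sides on stable and unstable manifolds of hyperbolic periodic saddles.

The continuum $X$ meets the boundary of such a rectangle. Being closed and invariant, it contains a periodic saddle $p$.

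Pass to an iterate that fixes $p$, and take a closed linearizing box $B$ around $p$. Let $K_0\subset X\cap B$ be a continuum containing $p$. If $K_0$ lies in the stable axis, it is an arc. Otherwise let $K_{n+1}$ be the component of $p$ in $f(K_n)\cap B$. These continua approach the unstable axis, and from some $n$ on they all reach $\partial B$. Any Hausdorff limit of them is an arc in $X$. □

## 10. CONCLUDING REMARKS

Theorems 1.2 and 1.3 answer Question 1.1, but they do not identify the continuum. The stars of Section 6 are crooked without being close to arcs, and our argument does not show that $X$ is circle-like. The following question therefore remains open here.

**QUESTION 10.1.** *Can the pseudo-circle be a minimal set of intermediate complexity for a smooth diffeomorphism of a 3-manifold?*

Gates are flat along the core, so the construction depends on working in the $C^\infty$ category.

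**QUESTION 10.2.** *Is there a real analytic diffeomorphism of a 3-manifold with a hereditarily indecomposable minimal continuum of positive entropy?*
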